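\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Robust Expansion Lower Bound\\ for Near Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panigrahy, Talwar and Wieder showed that the robust expansion of a metric space gives two lower bounds on the cell probe complexity of randomized near neighbor search. We give a short, self-contained proof of both. Most of the original argument goes into controlling how adaptive probes scatter the neighborhood of a stored point, on which the probes themselves depend. We show that this step can be dropped. For stored points an expectation suffices, and scattering is needed only for a point independent of the database.

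The proof works for every word size, every number of probes, and every constant advantage over guessing. For words of at least logarithmic size it also improves the exponent in the $t$-probe cell sampling bound from $2t$ to $t$.
\end{abstract}

\section{Introduction}

A near neighbor data structure stores $n$ points of a metric space. Given a query, it must find out about a nearby stored point while reading only a few memory cells. The basic question is how much memory is needed when $t$ reads are allowed.

Panigrahy, Talwar and Wieder~\cite{PTW10} tied this question to an isoperimetric parameter of the space, its \emph{robust expansion}. Their main theorem turns a bound on this parameter into a time-space tradeoff for adaptive data structures that are allowed to err. Its proof is a delicate induction over the probes, carried out once for each of two sampling procedures. In this paper we derive the theorem from two elementary lemmas and one variance computation.

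\subsection{Basic Definitions}

The setting is that of~\cite[Section 3]{PTW10}. Let $G=(U,V,E)$ be a finite bipartite graph, and let $e$ be a probability distribution on $E$ with marginals $\mu$ on $U$ and $\nu$ on $V$. Vertices of measure zero are ignored. We write $e(B,A)$ for the mass of the edges between $B\subseteq U$ and $A\subseteq V$, and $\nu_x(A)=e(x,A)/\mu(x)$.

In \emph{Graphical Neighbor Search} (GNS) the database $D$ consists of $n$ independent pairs $(x_i,b_i)$, where $x_i\sim\mu$ and $b_i$ is an independent uniform bit. The query is $y\sim\nu_{x_I}$ for a uniform $I\in[n]$. The data structure fails if $I$ is the only index $i$ with $(x_i,y)\in E$ and the answer differs from $b_I$. Otherwise it succeeds.

\begin{definition}[Weak independence]
$(G,e)$ is $\gamma$-weakly independent if $\Pr[(x,y)\in E]\le\gamma/n$ for independent $x\sim\mu$ and $y\sim\nu$.
\end{definition}

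\begin{definition}[Robust expansion]
Fix any nonnegative weight function $\omega$ on $U$ of total weight at most $1$, for instance $\omega=\mu$. The robust expansion is
\[
\Phi_r(\beta,\delta)=\min\Big\{\frac{\omega(B)}{\nu(A)}\;:\;A\subseteq V,\ B\subseteq U,\ 0<\nu(A)\le\beta,\ e(B,A)\ge\delta\,\nu(A)\Big\}.
\]
\end{definition}

An inequality involving $\Phi_r(\beta,\cdot)$ is asserted only when $\nu(y)\le\beta$ for all $y\in V$. This convention is implicit in~\cite{PTW10}, where $V$ is cut into sets of measure at most $\beta$. For uniform $\nu$ it says just that the minimum is over a nonempty family.\footnote{It cannot be omitted. A perfect matching with $N\ge n/\gamma$ equally likely edges is weakly independent and has a one-probe data structure with $2N$ one-bit cells, whereas $\Phi_r(1/(2N),\gamma)=\min\emptyset=\infty$.}

\subsection{Our Contributions}

Throughout, the data structure has $t$ tables of $m$ cells, each cell holds $w$ bits, and a query probes each table once. Logarithms are to base $2$.

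\begin{theorem}\label{thm:main}
For every $0<\eps\le\frac1{10}$ there are constants $0<\gamma\le\eps$ and $C$ with the following property. If $(G,e)$ is $\gamma$-weakly independent and a randomized data structure for GNS succeeds with probability at least $\frac12+5\eps$, then
\begin{align}
\Big(\frac{mwt^4}{n}\Big)^{2t}&\ge\Phi_r\Big(\frac1m,\frac\gamma t\Big),\label{eq:cell}\\
\frac{m^tw}{n}&\ge\Phi_r\Big(\frac1{m^t},\frac\gamma t\Big).\label{eq:path}
\end{align}
If $w\ge\log(tm/n)$, the left side of \eqref{eq:cell} may be replaced by $(Cmwt/n)^t$.
\end{theorem}

The case $\eps=\frac1{20}$ contains the main result of~\cite{PTW10} (Theorem 3.10 there), which asserts \eqref{eq:cell} and \eqref{eq:path} for success probability $1-\gamma$ and $t=o(n^{1/4})$. General $\eps$ gives the version in their introduction (Theorem 1.5 there). The success probability in that version has to be read as bounded away from $\frac12$, since a coin toss achieves $\frac12$.

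\subsection{Related Work}

Cell sampling for near neighbor search originates in~\cite{PTW08,PTW10}. A similar use of random subsets appears in the work of Katz and Trevisan on locally decodable codes~\cite{KT00}. The robust expansion theorem has since been applied to $\ell_\infty$ and earth mover distance~\cite{KP12}, to tight one-probe bounds on the hypercube~\cite{ALRW17}, and to expander metrics~\cite{ANNRW17}. We know of no proof of it other than the original one.

Simpler arguments are known for related statements. Abdullah and Venkatasubramanian~\cite{AV15} treat non-adaptive data structures for Bregman divergences. Yin~\cite{Yin16}, building on Larsen's one-round cell sampling~\cite{Lar12}, treats deterministic and Las Vegas data structures under vertex expansion. Closest to our approach is the work of Larsen, Malkin, Weinstein and Yeo~\cite{LMWY20}. They sample in one round and replace the union bound of~\cite{PTW10} by the fact that a small sample carries little information about the database. We use both of these ideas. Their argument concerns queries that report a point of the hypercube, and it rests on the size of the neighborhood of the resolved queries rather than on robust expansion.

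Two further ingredients are standard. Lemma~\ref{lem:info} comes from a generalization bound in learning theory due to Catoni~\cite{Cat07} (see McAllester~\cite[Theorems 3 and 4]{McA13}), and we include its proof. Weighting a sample by inverse probabilities is due to Horvitz and Thompson~\cite{HT52}.

\paragraph{Comparison to~\cite{PTW10}:}
The ideas of sampling paths and cells, of deducing shattering from expansion, and of capping large contributions come from that paper, and Lemma~\ref{lem:shatter} is a variant of its Lemma 3.11. The proof there decodes the stored bits by a majority vote. To justify the vote it samples in $t$ rounds, trims a measure in each round, maintains three families of events by Chernoff bounds, and takes a union bound over all possible samples to show that most stored points are shattered. It also assumes $w\ge2\log m$. We do not decode, and we prove neither shattering nor concentration of the sample at stored points, so these steps disappear. The argument becomes one-sided, in the spirit of the richness method~\cite{MNSW98}. The deterministic and dynamic bounds of~\cite{PTW10} have separate short proofs, which we do not revisit.

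\subsection{Notation and Preliminaries}

By averaging we may fix the coins of the data structure. The tables are then a function of $D$. On query $y$, the $k$th probe goes to address $F_k(y,\alpha_1,\ldots,\alpha_{k-1})$ of the $k$th table and returns a word $\alpha_k$. The answer is $a(y)=F_*(y,\alpha_1,\ldots,\alpha_t)\in\{0,1\}$. The functions $F_k$ and $F_*$ do not depend on $D$. Define the \emph{loss}
\[
\ell(x,b)=\nu_x\{y: a(y)\ne b\},
\]
a function on $U\times\{0,1\}$ that is determined by the tables.

From now on we assume the hypotheses of Theorem~\ref{thm:main} for some $0<\gamma\le\eps$. Weak independence is used in two ways. First, the query is adjacent to some $x_j$ with $j\ne I$ with probability at most $\gamma$, so
\begin{equation}\label{eq:loss}
\Ex\,\ell(x_I,b_I)\le\tfrac12-5\eps+\gamma\le\tfrac12-4\eps .
\end{equation}
Second, the neighborhood $N(x)$ has $\nu(N(x))\ge\mu(x)$, so
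\begin{equation}\label{eq:atoms}
\sum_x\mu(x)^2\le\sum_x\mu(x)\nu(N(x))\le\gamma/n .
\end{equation}
A \emph{fresh pair} $(x,b)$ is distributed like $(x_1,b_1)$ and is independent of everything else. Its expected loss is exactly $\frac12$.

\subsection{Overview of Techniques}

From a small sample of the memory we build a nonnegative unbiased estimate $Z$ of the function $\ell$. For a suitable cap $R$, the proof is the chain
\[
\tfrac12-4\eps\ \ge\ \Ex\,Z(x_I,b_I)\ \ge\ \Ex\min\{Z(x_I,b_I),R\}\ \gtrsim\ \Ex\min\{Z(x,b),R\}\ \gtrsim\ \tfrac12 ,
\]
where $(x,b)$ is fresh. The first step is linearity of expectation and the second is trivial. The third holds because a bounded function with a short description cannot tell stored pairs from fresh ones. The last step says that the cap removes little if the expansion is large. It is the only step that uses the geometry, and since $x$ is fresh, we can prove it with the tables held fixed. Once the tables are fixed, adaptive probes are just fixed partitions of $V$.

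\section{Randomized Lower Bounds}

\subsection{Preliminaries}

\begin{definition}[Estimator]
An estimator is a random function $Z:U\times\{0,1\}\to[0,\infty)$, with finitely many possible values, such that $\Ex[Z\mid D]=\ell$ pointwise. It has cost $h$ if the Shannon entropy satisfies $H(Z\mid v)\le h$ for some random variable $v$, possibly constant, that is independent of $D$.
\end{definition}

\begin{lemma}\label{lem:info}
Let $Z$ be an estimator of cost $h$, and let $R>0$ satisfy $Rh\le\eps^2n$. Then for a fresh pair $(x,b)$,
\[
\Ex\min\{Z(x,b),R\}\le\frac{1-5\eps}{2}.
\]
\end{lemma}
\begin{proof}
For each possible value $z$ of $Z$, let $f_z=\min\{z/R,1\}$, let $\bar f_z$ be the mean of $f_z$ on a fresh pair, and put
\[
\Delta_z=\eps\sum_{i=1}^n\big((1-\eps)\bar f_z-f_z(x_i,b_i)\big).
\]
For $u\in[0,1]$ we have $\exp(-\eps u)\le1-\eps(1-\eps)u$. Hence $\Ex\exp(-\eps f_z(x_i,b_i))\le\exp(-\eps(1-\eps)\bar f_z)$, and by independence $\Ex\exp(\Delta_z)\le1$ for each fixed $z$. Let $\pi_v(z)=\Pr[Z=z\mid v]$. Since $v$ is independent of $D$,
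\[
\Ex\big[\pi_v(Z)\exp(\Delta_Z)\big]\le\Ex\sum_z\pi_v(z)\exp(\Delta_z)\le1 .
\]
Jensen's inequality gives $\Ex\Delta_Z\le\Ex\ln(1/\pi_v(Z))\le h$. Multiply by $R/(\eps n)$, and use $Rf_Z\le Z$, then $\Ex[Z\mid D]=\ell$ and \eqref{eq:loss}:
\[
(1-\eps)\,\Ex\min\{Z(x,b),R\}\le\frac1n\sum_i\Ex\,Z(x_i,b_i)+\eps\le\frac{1-6\eps}2\le(1-\eps)\frac{1-5\eps}2.\qedhere
\]
\end{proof}

For example, $\ell$ itself is an estimator of cost $tmw$, and it violates the conclusion for $R=1$. Therefore
\begin{equation}\label{eq:rho}
\rho:=\frac{tmw}{\eps^2n}>1 .
\end{equation}

\begin{observation}\label{obs:pack}
A finite set of total weight $S$, all of whose elements weigh at most $\tau$, can be split into at most $1+2S/\tau$ groups of weight at most $\tau$.
\end{observation}
\begin{proof}
Start from singletons, and merge two groups of weight at most $\tau/2$ for as long as possible.
\end{proof}

\subsection{Main Result}

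We prove the following explicit bounds.

\begin{theorem}\label{thm:explicit}
Let $0<\gamma\le\eps\le\frac1{10}$, let $(G,e)$ be $\gamma$-weakly independent, and let the data structure succeed with probability at least $\frac12+5\eps$. Then
\begin{enumerate}
\item[(a)] $\Phi_r(1/m^t,\gamma/t)\le4\gamma\eps^{-5}\,m^tw/n$;
\item[(b)] $\Phi_r(1/m,\gamma/t)\le27\gamma\eps^{-5}\,t^3L^t$ for every integer $L\ge3$ with
\begin{equation}\label{eq:L}
\frac{2tm}{L}\,(w+3\log L)\le\eps^2n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:explicit}]
Let $K=\sup_{k\ge1}k^3(65\eps^{-4}k^{-6})^k$, which is finite and at least $1$, and take $\gamma=\eps^5/(27K)$. Then (a) gives \eqref{eq:path}.

Condition \eqref{eq:L} reads $2\rho\,(1+\frac3w\log L)\le L$. It holds for $L=\lceil64\rho^2\rceil$, because the left side is then at most $8\rho\log L\le8\rho\sqrt L\le L$. By \eqref{eq:rho} we have $L\le65\rho^2=65\eps^{-4}t^{-6}(mwt^4/n)^2$, so (b) gives \eqref{eq:cell}.

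If $w\ge\log(tm/n)$, then $\log\rho\le2w+2\log(1/\eps)$. In this case \eqref{eq:L} already holds for $L=\lceil C'\rho\rceil$, where $C'$ is a large enough constant depending on $\eps$. Now (b) bounds the expansion by $t^3L^t\le(3L)^t\le(6C'\rho)^t$.
\end{proof}

\subsection{Expansion to Shattering}

Fix a partition of $V$ and a threshold $s>0$. A part $A$ is \emph{heavy for $x$} if $\nu_x(A)>s\,\nu(A)$, and \emph{light for $x$} otherwise. An edge $(x,y)$ is heavy if the part containing $y$ is heavy for $x$.

\begin{lemma}[Few edges are heavy]\label{lem:shatter}
Let $0<s\le n/t$ and $\Phi=\Phi_r(1/M,\gamma/t)>0$. For every partition of $V$ into at most $M$ parts, the heavy edges have total mass at most
\[
\frac\gamma t+6\eta,\qquad\text{where}\quad\eta^3=\frac{\gamma M}{ts\Phi}.
\]
\end{lemma}
\begin{proof}
We may assume $\eta\le1$. Put $\tau=\eta\Phi/M=\gamma/(ts\eta^2)$. By Observation~\ref{obs:pack}, we can cut the parts into at most $3M$ \emph{pieces} in total, each of measure at most $1/M$.

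We first discard two kinds of vertices, along with their edges. In $V$, discard the pieces of measure at most $\eta/M$, losing mass at most $3\eta$. In $U$, discard every $x$ with $\omega(x)>\tau$. There are at most $1/\tau$ such points, so by Cauchy--Schwarz and \eqref{eq:atoms} this loses mass at most $\sqrt{\gamma/(n\tau)}=\eta\sqrt{ts/n}\le\eta$.

For a part $A$, let $B_A$ be the set of remaining $x$ for which $A$ is heavy. Then
\[
\sum_A\nu(A)\,\omega(B_A)\le\sum_x\omega(x)\sum_A\frac{\nu_x(A)}s\le\frac1s .
\]
Split $B_A$ into at most $1+2\omega(B_A)/\tau$ groups of weight at most $\tau$. For such a group $B$ and a remaining piece $P\subseteq A$ we have $\omega(B)\le\tau<\Phi\,\nu(P)$, and so $e(B,P)<\frac\gamma t\nu(P)$ by the definition of $\Phi$. The remaining heavy edges thus have mass at most
\[
\sum_A\frac\gamma t\,\nu(A)\Big(1+\frac{2\omega(B_A)}\tau\Big)\le\frac\gamma t+\frac{2\gamma}{ts\tau}=\frac\gamma t+2\eta^2 .
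\]
Adding the discarded mass, at most $4\eta$, proves the lemma.
\end{proof}

Each part of Theorem~\ref{thm:explicit} is trivial when its left side is zero, so below we assume it is positive.

\subsection{Path Sampling}

Here the sample is the path of a single random query.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
Given $D$, partition $V$ into at most $M=m^t$ parts according to the sequence of addresses probed. Draw $v\sim\nu$ independently of $D$, let $A(v)$ be its part, and set
\[
Z(x,b)=\frac{\nu_x\{y\in A(v):a(y)\ne b\}}{\nu(A(v))}.
\]
A part $A$ is chosen with probability $\nu(A)$, so $\Ex[Z\mid D]=\ell$. If $v$ reads the words $\alpha_1,\ldots,\alpha_t$, then
\[
A(v)=\{y: F_k(y,\alpha_1,\ldots,\alpha_{k-1})=F_k(v,\alpha_1,\ldots,\alpha_{k-1})\text{ for all }k\in[t]\},
\]
and $a(y)=F_*(y,\alpha_1,\ldots,\alpha_t)$ on this set. Thus $v$ and these words determine $Z$, which therefore has cost $tw$.

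Take $R=s=\eps^2n/(tw)$. Fix $D$ and let $(x,b)$ be fresh. If $A(v)$ is light for $x$, then $Z(x,b)\le s$ and the cap has no effect. Averaging over $v$, $x$ and $b$, and applying Lemma~\ref{lem:shatter},
\[
\Ex\min\{Z(x,b),s\}\ge\sum_x\mu(x)\sum_{A\text{ light for }x}\frac{\nu_x(A)}2\ge\frac{1-\gamma/t-6\eta}2,
\qquad \eta^3=\frac{\gamma\,m^tw}{\eps^2n\,\Phi_r(1/m^t,\gamma/t)} .
\]
This holds for every $D$, so Lemma~\ref{lem:info} gives $\gamma/t+6\eta\ge5\eps$. Hence $\eta\ge2\eps/3$, which implies (a).
\end{proof}

\subsection{Cell Sampling}

Now we sample cells independently, favoring those that many queries read.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b)]
Given $D$, let $Q(y)$ be the set of $t$ cells probed by $y$, and let $A_c$ be the set of queries that probe cell $c$. For each table, the sets $A_c$ of its cells partition $V$. Sample each cell $c$ independently with probability
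\[
p_c=\min\Big\{1,\frac{1+\lfloor m\,\nu(A_c)\rfloor}L\Big\}\in\Big\{\frac1L,\frac2L,\ldots,1\Big\},
\]
and note that $\sum_cp_c\le2tm/L$. Let $W(y)=\prod_{c\in Q(y)}p_c^{-1}$ if all of $Q(y)$ is sampled, and $W(y)=0$ otherwise. Since $\Ex[W(y)\mid D]=1$, the function
\[
Z(x,b)=\sum_{y:\,a(y)\ne b}\nu_x(y)W(y)
\]
is an estimator.

\medskip\noindent{\em The cost:}
Let $\Sigma_c$ consist of $p_c$ and the contents of $c$ if $c$ is sampled, and let it be blank otherwise. These variables determine $Z$: simulating a query $y$ either reaches a blank, so that $W(y)=0$, or reveals both $W(y)$ and $a(y)$. Let $q_c=\Ex\,p_c\ge1/L$ be the overall probability that $c$ is sampled. A bit of mean $q$ has entropy at most $q\log(3/q)$, so
\[
H(\Sigma_c)\le q_c\log(3/q_c)+q_c(w+\log L)\le q_c(w+3\log L).
\]
Summing over $c$ and using \eqref{eq:L} gives $H(Z)\le\eps^2n$. Thus Lemma~\ref{lem:info} applies with $R=1$.

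\medskip\noindent{\em The variance:}
Take $s=\eps^2m/(tL^t)$. By \eqref{eq:L} we have $m\le nL$, so $s\le n/t$. Fix $D$, $x$ and $b$, and put
\[
Y=\{y: a(y)\ne b\text{, and }A_c\text{ is light for }x\text{ for all }c\in Q(y)\},\qquad Z'=\sum_{y\in Y}\nu_x(y)W(y).
\]
Then $Z'\le Z(x,b)$ and $\Ex Z'=\nu_x(Y)\le1$. For any two queries, telescoping the product gives
\[
\Cov(W(y),W(y'))=\Big(\prod_{c\in Q(y)\cap Q(y')}p_c^{-1}\Big)-1\le L^{t-1}\sum_{c\in Q(y)\cap Q(y')}(p_c^{-1}-1).
\]
If $A_c$ meets $Y$, then $\nu_x(A_c)\le s\,\nu(A_c)$. Also, either $p_c=1$ or $p_c\ge m\,\nu(A_c)/L$. Hence every cell satisfies $(p_c^{-1}-1)\,\nu_x(Y\cap A_c)\le sL/m$, and
\[
\Var Z'\le L^{t-1}\sum_c(p_c^{-1}-1)\,\nu_x(Y\cap A_c)^2\le\frac{sL^t}m\sum_c\nu_x(A_c)=\frac{tsL^t}m=\eps^2 .
\]
It follows that, over the choice of the sample,
\[
\Ex\min\{Z(x,b),1\}\ge\nu_x(Y)-\Ex\,|Z'-\nu_x(Y)|\ge\nu_x(Y)-\eps .
\]

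\medskip\noindent{\em Averaging over a fresh pair:}
Keep $D$ fixed and let $(x,b)$ be fresh. The mean of $\nu_x(Y)$ is half the mass of the edges that are heavy in none of the $t$ partitions. Applying Lemma~\ref{lem:shatter} with $M=m$ to each partition,
\[
\Ex\min\{Z(x,b),1\}\ge\frac{1-\gamma-6t\eta}2-\eps,\qquad\eta^3=\frac{\gamma L^t}{\eps^2\,\Phi_r(1/m,\gamma/t)} .
\]
This holds for every $D$, so Lemma~\ref{lem:info} gives $\gamma+6t\eta\ge3\eps$. Hence $\eta\ge\eps/(3t)$, which is (b).
\end{proof}

\end{document}
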